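\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Two-sided estimates for polynomial pushforwards]{Two-sided estimates and optimal exponents for polynomial pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be an absolutely continuous image of a log-concave probability measure on $\R^n$ under a polynomial mapping into $\R^k$ of degree at most $d$. Kosov and Zhukova proved that
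\[
\nu(A)\le C\bigl(\lambda_k(A)\bigr)^{\frac1{k(d-1)+1}},
\]
where $C$ depends in an unspecified way on a nondegeneracy parameter. We determine the best constant $C$, up to a factor depending only on $k$ and $d$, in terms of finitely many moments of $\nu$. We obtain similar two-sided formulas for the Nikolskii--Besov seminorm and the entropy of the density. As a consequence, we find the optimal dependence on the parameter of Kosov and Zhukova.

We also improve two exponents to their optimal values. For every $k\ge2$, the small-ball exponent is $\frac1{d-1}$, with a logarithmic factor when $d=2$. For $k=2$, the order of fractional smoothness is $\frac1{2d-2}$. All constants are independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a scalar polynomial on a space with a log-concave measure, a single number, the variance, determines how concentrated and how regular its distribution is. The aim of this paper is to find the quantities that play this role for polynomial mappings.

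We write $\PP_d(\R^n)$ and $\PP_d(\R^n;\R^k)$ for the spaces of scalar and $\R^k$-valued polynomials of degree at most $d$. Throughout, $\mu$ is a log-concave probability measure on $\R^n$, $f\in\PP_d(\R^n;\R^k)$, $d\ge2$, and
\[
\nu:=\mu\circ f^{-1},\qquad D:=k(d-1),\qquad m:=d^{k-1}.
\]
If $\nu$ has a density $\varrho$ with respect to the Lebesgue measure $\lambda_k$, we put
\[
\omega(\nu,h):=\|\varrho(\cdot+h)-\varrho\|_{L^1(\R^k)},\qquad h\in\R^k.
\]

\subsection{Known estimates}

For $k=1$, the small-ball inequality of Carbery and Wright \cite{CW01} and Nazarov, Sodin, and Volberg \cite{NSV03} was strengthened by Kosov \cite{Kos18,Kos25} to
\[
\nu(A)\le Cd\,(\Var_\mu(f))^{-\frac1{2d}}\bigl(\lambda_1(A)\bigr)^{1/d}.
\]
By Chebyshev's inequality, the best constant here is comparable to $(\Var_\mu(f))^{-\frac1{2d}}$ for \emph{every} pair $(\mu,f)$, up to a factor depending on $d$.

For $n=k$, Carbery, Ricci, and Wright \cite{CRW03} obtained a set estimate with exponent $\frac1{D+1}$ in terms of the Jacobian of $f$. Dimension-free estimates for all $k$ are due to Kosov and Zhukova \cite{KZ}. Let $\hat f$ be obtained from $f$ by normalizing each component to have mean zero and variance one. Let $\Sigma^d_\mu(f)$ be the covariance matrix of the monomials in $\hat f$ of degrees $1,\ldots,m$. Under the assumptions
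\begin{equation}\label{eq-assumptions}
\Var_\mu(f_j)\ge a>0\quad\forall j\in\{1,\ldots,k\},\qquad \det\Sigma^d_\mu(f)\ge\eta>0,
\end{equation}
Theorems 1.4 and 1.7 of \cite{KZ} give
\begin{equation}\label{eq-KZ}
\nu(A)\le C(a,\eta,k,d)\bigl(\lambda_k(A)\bigr)^{\frac1{D+1}},\qquad
\omega(\nu,h)\le C(a,b,\eta,k,d)\,|h|^{\frac1{D+1}},
\end{equation}
where $b$ is an upper bound for the variances. (The second estimate is stated there with an equivalent modulus of continuity.) The exponent in the first estimate is optimal. The proof gives no rate in $\eta$: it uses compactness in a dimension that itself depends on $\eta$.

Later, Kosov \cite{Kos26a,Kos26b} treated product measures and $k=2$. He obtained a set estimate with exponent $\frac1{2d-1}$, and lower bounds for the Gram determinant of the gradients, in terms of the leading coefficients of $f$. These bounds are one-sided, and the inequality of \cite{Kos26b} is shown there to fail both for $k=3$ and for general log-concave measures.

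\subsection{Two moment parameters}

We call $\nu$ \emph{nondegenerate} if no nonzero polynomial from $\PP_m(\R^k)$ vanishes $\nu$-almost everywhere. This means that \eqref{eq-assumptions} holds with some $a$ and $\eta$. A degenerate $\nu$ is singular.

\begin{definition}
For nondegenerate $\nu$, let $\BB_\nu:=\{Q\in\PP_m(\R^k)\colon\|Q\|_{L^2(\nu)}\le1\}$ and
\[
\JJ(\nu):=\max_{Q_1,\ldots,Q_k\in\BB_\nu}\bigl\|\det(\partial_jQ_i)_{i,j\le k}\bigr\|_{L^2(\nu)},
\qquad
\MM(\nu,h):=\max_{Q\in\BB_\nu}\|\partial_hQ\|_{L^2(\nu)}.
\]
\end{definition}

All derivatives here are taken in the target space $\R^k$. Both quantities are continuous functions of the moments of $\nu$ of order at most $2km$. They are affinely covariant: if $T$ is an invertible affine map with linear part $T_0$, then
\begin{equation}\label{eq-covariance}
\JJ(\nu\circ T^{-1})=|\det T_0|^{-1}\JJ(\nu),\qquad \MM(\nu\circ T^{-1},T_0h)=\MM(\nu,h).
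\end{equation}
For $k=1$, we have $\JJ(\nu)=\MM(\nu,1)=(\Var_\mu(f))^{-1/2}$.

\subsection{The two-sided estimates}

In this introduction, $C$ and the constants implicit in $\asymp$ depend only on $k$ and $d$. Our main result identifies the best constant in the set estimate.

\begin{theorem}\label{th-lorentz}
Let $\nu$ be nondegenerate. Then
\[
\nu(A)\le C\bigl(\JJ(\nu)\lambda_k(A)\bigr)^{\frac1{D+1}}
\]
for every Borel set $A\subset\R^k$, and there is a Borel set $A$ with $\nu(A)\ge\frac12$ and $\lambda_k(A)\le C/\JJ(\nu)$. Consequently,
\[
\sup_{\lambda_k(A)>0}\frac{\nu(A)^{D+1}}{\lambda_k(A)}\asymp\JJ(\nu).
\]
\end{theorem}

Thus $1/\JJ(\nu)$ is the volume that $\nu$ effectively occupies. It also determines the entropy.

\begin{corollary}\label{cor-entropy}
If $\nu$ is nondegenerate, then $\int|\log(\varrho/\JJ(\nu))|\,d\nu\le C$. In particular, the entropy $-\int\varrho\log\varrho\,dy$ differs from $-\log\JJ(\nu)$ by at most $C$.
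\end{corollary}

The second parameter determines the Nikolskii--Besov seminorm, separately in each direction.

\begin{theorem}\label{th-besov}
Let $\nu$ be nondegenerate. Then, for every $h\in\R^k$,
\[
\sup_{t>0}\frac{\omega(\nu,th)^{D+1}}{t}\asymp\MM(\nu,h).
\]
\end{theorem}

We deduce the following form of \eqref{eq-KZ}, in which no upper bound on the variances is needed.

\begin{corollary}\label{cor-eta}
Under the assumptions \eqref{eq-assumptions},
\[
\nu(A)\le C\biggl(\frac{\lambda_k(A)}{\sqrt{a^k\eta}}\biggr)^{\frac1{D+1}},
\qquad
\omega(\nu,h)\le C\biggl(\frac{|h|}{\sqrt{a\eta}}\biggr)^{\frac1{D+1}}.
\]
\end{corollary}

The powers of $a$ are forced by scaling. The powers of $\eta$ are optimal for every $k\ge2$.

\begin{example}\label{ex-eta}
Let $\mu$ be uniform on $[0,1]^k$ and
\[
f^\varepsilon(x):=(x_1^d,\ldots,x_{k-1}^d,\ x_1+\ldots+x_{k-1}+\varepsilon x_k).
\]
The image of the cube has volume $\varepsilon$ and is disjoint from its shift by $2\varepsilon e_k$. The variances are of order one. So it suffices to check that $\det\Sigma^d_\mu(f^\varepsilon)\asymp\varepsilon^2$ as $\varepsilon\to0$.

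Let $R(y):=\prod_\zeta\bigl(y_k-\sum_{j<k}\zeta_jy_j^{1/d}\bigr)$, where $\zeta$ runs over all $(k-1)$-tuples of $d$-th roots of unity. This is a real polynomial of degree $m$, monic in $y_k$, and $R(f^0)\equiv0$. Suppose that $Q\in\PP_m(\R^k)$ and $Q(f^0)\equiv0$. The substitutions $x_j\mapsto\zeta_jx_j$ show that $Q$, as a polynomial in $y_k$, vanishes at all $m$ roots of $R$. Hence $Q$ is a constant multiple of $R$. Complete $R$ to a basis $R,R_2,\ldots,R_M$ of $\PP_m(\R^k)$ modulo constants. Then
\[
\bigl(\varepsilon^{-1}R(f^\varepsilon),R_2(f^\varepsilon),\ldots,R_M(f^\varepsilon)\bigr)\to
\bigl(x_k(\partial_kR)(f^0),R_2(f^0),\ldots,R_M(f^0)\bigr).
\]
The limits are linearly independent modulo constants, which gives the claim.
\end{example}

On the other hand, for $f=(x_1,x_1+\varepsilon x_2)$ on the unit square, $\JJ(\nu)\asymp\varepsilon^{-1}$ while $\det\Sigma^d_\mu(f)\asymp\varepsilon^{d(d+1)(d+2)/3}$. So $\det\Sigma^d_\mu(f)$ cannot replace $\JJ(\nu)$ in a two-sided estimate.

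\subsection{Optimal exponents for balls and shifts}

Applied to balls of radius $t$, the set estimate gives the rate $t^{1/(d-1+1/k)}$, which is the vector-valued Carbery--Wright inequality of \cite{KZ}. A better rate holds under a weaker hypothesis. Put
\[
\chi_2(t):=t\log(2+1/t),\qquad \chi_d(t):=t^{\frac1{d-1}}\quad\text{for }d\ge3.
\]

\begin{theorem}\label{th-ball}
Let $k\ge2$, and suppose that the second largest eigenvalue $\kappa^2$ of the covariance matrix of $f$ is positive. Then
\[
\sup_{y\in\R^k}\mu(|f-y|\le t)\le C(d)\,\chi_d(t/\kappa)\qquad\forall t>0.
\]
\end{theorem}

Here $\nu$ may be singular. The mapping $(x_1^d,x_1^{d-1}x_2,\ldots,x_1^{d-1}x_k)$ on $[0,1]^k$ from \cite[Example 1.6]{KZ} has norm at most $\sqrt k\,x_1^{d-1}$. Hence the exponent $\frac1{d-1}$ is optimal for every $k\ge2$, even among nondegenerate laws. For $k=d=2$, the same mapping shows that the logarithm is necessary.

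For planar mappings, the order of smoothness $\frac1{2d-1}$ in \eqref{eq-KZ} can also be raised.

\begin{theorem}\label{th-planar}
Let $k=2$. Under the assumptions \eqref{eq-assumptions},
\[
\omega(\nu,h)\le C(d)\biggl(\frac{|h|}{\eta\sqrt a}\biggr)^{\frac1{2d-2}}\qquad\forall h\in\R^2.
\]
\end{theorem}

The exponent is optimal by the next example, which applies to every $k\ge2$.

\begin{example}\label{ex-besov}
Let $\mu$ be uniform on $[0,1]\times[-1,0]^{k-1}$, and let
\[
f_1:=x_1^d,\qquad f_j:=x_{j-1}-x_1^{d-1}x_j,\quad j=2,\ldots,k.
\]
The Jacobian determinant is $\pm d\,x_1^D$, so $\nu$ has a density. Suppose that $f(z)=f(x)+te_1$, where $t>0$ and $x,z$ lie in the support of $\mu$. Then $z_1>x_1$. Since $x_j\le0$ for $j\ge2$,
\[
z_{j-1}-x_{j-1}=z_1^{d-1}z_j-x_1^{d-1}x_j\le z_1^{d-1}(z_j-x_j).
\]
Hence $z_1-x_1\le z_1^{(k-1)(d-1)}$ and $t\le d\,z_1^{d-1}(z_1-x_1)\le d\,z_1^D$. So the image of $\{z_1<(t/d)^{1/D}\}$ misses the shifted support of $\nu$, and $\omega(\nu,te_1)\ge(t/d)^{1/D}$ for $t\le d$.
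\end{example}

Two questions remain open here. For $k\ge3$, we only know that the optimal order of smoothness lies between $\frac1{D+1}$ and $\frac1D$. Also, our constants come from compactness, so their dependence on $k$ and $d$ is not explicit.

\subsection{Strategy of the proof}

We keep the outer scheme of \cite{KZ}. In a fixed dimension, we split the space according to the size of a Jacobian minor, as in \cite{CRW03}, and then remove the dimension by localization. The use of Perron's theorem and the cutoff $m=d^{k-1}$ also come from \cite{KZ}.

The main new step is to take limits of the whole space $\{Q\circ f\colon Q\in\PP_m(\R^k)\}$ in a Grassmannian, instead of limits of $f$. (For pairs of homogeneous polynomials, compactness of orthonormal frames is used in \cite{Kos26a}.) Even when $f$ degenerates, the limit space contains $k$ functionally independent polynomials. Thus a polynomial change of variables in the target always makes $f$ uniformly nondegenerate. The parameters $\JJ$ and $\MM$ measure the cost of this change.

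The better exponents come from the fact that the worst sublevel sets occur only near powers of affine functions. For Theorem~\ref{th-planar}, we also classify the planar mappings with Jacobian $s^{2d-2}$ and prove a stable form of the classification. The classification uses leading forms along an edge of the Newton polygon, a standard tool in the plane Jacobian problem \cite{Abh77}.

\subsection{Notation}

The Jacobian matrix of $f$ is $J_f$. For a scalar or vector-valued polynomial $P$, let $\|P\|$ be the largest absolute value of its coefficients, and let $\|P\|_*$ be the Euclidean norm of its nonconstant coefficients. Neither quantity decreases when $P$ is replaced by $P(R\,\cdot)$ with $R\ge1$. The closed ball of radius $R$ about the origin is $B_R$.

In Sections \ref{sect-prelim}, \ref{sect-algebra}, and \ref{sect-planar}, the constants $c,C>0$ may depend on $n$, on $k$, on the degrees, and on a fixed closed ball $B\subset\R^n$.

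\subsection{Structure of the paper}

Section~\ref{sect-prelim} contains the analytic estimates in a fixed dimension. Section~\ref{sect-algebra} relates them to $\JJ$ and $\MM$. In Section~\ref{sect-main}, we prove all the results except Theorem~\ref{th-planar}, which is the subject of Section~\ref{sect-planar}.

\section{Dimension-dependent estimates}\label{sect-prelim}

\subsection{Known facts}

For every log-concave $\mu$ and every $P\in\PP_l(\R^n)$ that is nonzero in $L^2(\mu)$,
\begin{equation}\label{eq-CW}
\mu\bigl(|P|\le t\|P\|_{L^2(\mu)}\bigr)\le C(l)\,t^{1/l},\qquad
\|P\|_{L^q(\mu)}\le C(q,l)\|P\|_{L^2(\mu)},
\end{equation}
with constants independent of $n$; see \cite{CW01,NSV03}. If $\mu$ is isotropic, its density $w$ satisfies
\begin{equation}\label{eq-density}
c\,I_{B_{1/9}}(x)\le w(x)\le Ce^{-c|x|};
\end{equation}
see \cite[Theorem 5.14]{LV07} and \cite[Section 2.1]{KZ}. In this case $\|P\|_{L^2(\mu)}$ is comparable to $\|P\|$, and $(\Var_\mu(P))^{1/2}$ is comparable to $\|P\|_*$. By compactness, $\|P_1P_2\|$ is comparable to $\|P_1\|\|P_2\|$ for polynomials of bounded degree.

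The area formula and B\'ezout's theorem give
\begin{equation}\label{eq-bezout}
\int_{\R^k}\psi(g)|\det J_g|\,dx\le l^k\int_{\R^k}\psi\,dy
\qquad\forall g\in\PP_l(\R^k;\R^k),\quad \psi\ge0.
\end{equation}
We also use the classical sublevel estimate (see \cite{CCW99}): if $|p^{(j)}|\ge r$ on an interval, where $j\ge1$, then the part of this interval where $|p|\le\varepsilon$ has measure at most $C(j)(\varepsilon/r)^{1/j}$.

\begin{lemma}\label{lem-layers}
Let $F$ be a bounded Borel function such that $|\int_KF\,dx|\le\beta R^q$ for all $R\ge1$ and all convex $K\subset B_R$. Then $|\int F\,d\mu|\le C(n,q)\beta$ for every isotropic log-concave $\mu$.
\end{lemma}

\begin{proof}
Write $w=\int_0^CI_{\{w>r\}}\,dr$. By \eqref{eq-density}, the convex set $\{w>r\}$ lies in a ball $B_R$ with $R\le1+C\log(C/r)$. Every power of this function is integrable on $(0,C)$.
\end{proof}

\subsection{Estimates in terms of a Jacobian minor}

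Let $n\ge k$, and let $J_f'$ consist of the first $k$ columns of $J_f$. Fix $h\in\R^k$ and $\varphi\in C_0^\infty(\R^k)$ with $|\varphi|\le1$, and put
\begin{equation}\label{eq-notation}
J:=\det J_f',\qquad v:=\adj(J_f')h,\qquad \varphi_h:=\varphi(\cdot+h)-\varphi.
\end{equation}
Then $\deg J\le D$ and $\sum_{i\le k}v_i\partial_if=Jh$. Note that $\omega(\nu,h)$ is the supremum of $\int\varphi_h\,d\nu$ over all such $\varphi$. Let $\pi_i$ be the projection along the $i$-th coordinate axis.

\begin{lemma}\label{lem-parts}
Let a measurable set $G\subset B$ meet every line in at most $q$ intervals. If $|J|\ge\varepsilon$ and $|v|\le\tau$ on $G$, then
\[
\Bigl|\int_G\varphi_h(f)\,dx\Bigr|\le Cq\,\frac\tau\varepsilon\,\max_{i\le k}\lambda_{n-1}(\pi_iG).
\]
\end{lemma}

\begin{proof}
On $G$ we have
\[
\varphi_h(f)=\int_0^1\sum_{i\le k}\frac{v_i}J\,\partial_i\bigl[\varphi(f+th)\bigr]\,dt.
\]
Consider one of the intervals cut from $G$ by a line parallel to the $i$-th axis. On it, $v_i/J$ is a rational function of bounded degree, bounded by $\tau/\varepsilon$. It has a bounded number of monotonicity intervals, so its variation is at most $C\tau/\varepsilon$. Integrate by parts on each such interval and apply Fubini's theorem.
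\end{proof}

\begin{lemma}\label{lem-dimensional}
Let $\mu$ be isotropic and $J\not\equiv0$. For every Borel function $\psi\colon\R^k\to[0,1]$,
\[
\int\psi\,d\nu\le C\biggl(\frac{\|\psi\|_{L^1(\R^k)}}{\|J\|}\biggr)^{\frac1{D+1}},
\qquad
\Bigl|\int\varphi_h\,d\nu\Bigr|\le C\biggl(\frac{\|v\|}{\|J\|}\biggr)^{\frac1{D+1}}.
\]
\end{lemma}

\begin{proof}
Let $K\subset B_1$ be convex and $G:=K\cap\{|J|>\varepsilon\|J\|\}$. By \eqref{eq-CW} for the uniform measure on $B_1$, we have $\lambda_n(K\setminus G)\le C\varepsilon^{1/D}$. Applying \eqref{eq-bezout} in the first $k$ variables and Lemma~\ref{lem-parts}, respectively, we get
\[
\int_G\psi(f)\,dx\le\frac{C\|\psi\|_{L^1(\R^k)}}{\varepsilon\|J\|},\qquad
\Bigl|\int_G\varphi_h(f)\,dx\Bigr|\le\frac{C\|v\|}{\varepsilon\|J\|}.
\]
Optimizing in $\varepsilon$ gives the two claimed bounds for Lebesgue integrals over $K$. Replacing $f$ by $f(R\,\cdot)$ does not decrease $\|J\|$ and multiplies $\|v\|$ by at most $R^{k+D}$. So Lemma~\ref{lem-layers} applies.
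\end{proof}

\subsection{Polynomials that are not powers}

Fix $l\ge2$. We call a scalar or vector-valued polynomial $P$ of degree at most $l$ a \emph{power} if $P=\ell^{\,l}\xi$, where $\ell$ is a nonconstant affine function and $\xi$ is a constant vector, possibly zero. Put
\[
N_P(x):=\max_{|\alpha|<l}|\partial^\alpha P(x)|,\qquad G_r:=\{x\in B\colon r<N_P(x)\le2r\}.
\]
For bounded $P\ne0$, the sets $G_r$ with dyadic $r\le C$ partition $B$ up to a null set.

\begin{lemma}\label{lem-tube}
If $P_0$ is not a power, then there are a neighborhood of $P_0$ and a constant $C$ with the following property. For all $P$ in this neighborhood and all $r,\varepsilon>0$, every orthogonal projection of $G_r$ onto a hyperplane has measure at most $Cr$, and
\[
\lambda_n\bigl(G_r\cap\{|P|\le\varepsilon\}\bigr)\le Cr\min\bigl\{1,(\varepsilon/r)^{\frac1{l-1}}\bigr\}.
\]
\end{lemma}

\begin{proof}
If $N_{P_0}>0$ on $B$, then $G_r$ is empty for small $r$ and all $P$ near $P_0$, and the projection bound is clear.

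Otherwise, $P_0(x_0+\cdot)$ is homogeneous of degree $l$ for some $x_0\in B$. Consider the affine map $x\mapsto(\partial^\alpha P_0(x))_{|\alpha|=l-1}$. The kernel of its linear part consists of the directions in which $P_0$ is constant. Since $P_0$ is not a power, this linear part has rank at least two. For $P$ near $P_0$, its second singular value is therefore bounded below. Hence $G_r$ lies within distance $Cr$ of an affine subspace of codimension two. This gives the projection bound, and also $\lambda_n(G_r)\le Cr$.

It remains to consider $\varepsilon\le r$. Fix a finite set of unit vectors $b$ such that, for each $j<l$, the operators $\partial_b^j$ span all derivatives of order $j$. At every point of $G_r\cap\{|P|\le\varepsilon\}$, some component $P_i$ satisfies $|\partial_b^jP_i|\ge cr$ for one of these $b$ and some $1\le j<l$. On a line parallel to $b$, this inequality defines a bounded number of intervals. By the sublevel estimate, the part of them where $|P_i|\le\varepsilon$ has measure at most $C(\varepsilon/r)^{1/(l-1)}$. Multiply by the measure of the projection of $G_r$ along $b$, and sum over $b,i,j$.
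\end{proof}

\begin{lemma}\label{lem-nonpower}
Let $l=D\ge2$, and let $P_0\in\PP_D(\R^n)$ not be a power. There are a neighborhood $\mathcal U$ of $P_0$ and a constant $C$ with the following property. If $J=\gamma P$ with $P\in\mathcal U$ and $\gamma\ne0$, and if $|v|\le\tau|\gamma|$ on a convex set $K\subset B$, then
\[
\Bigl|\int_K\varphi_h(f)\,dx\Bigr|\le C\tau^{1/D}.
\]
\end{lemma}

\begin{proof}
Split $K\cap G_r$ according to whether $|P|\le\varepsilon_r:=r(\tau/r)^{(D-1)/D}$. Both parts meet every line in a bounded number of intervals. By Lemmas~\ref{lem-tube} and~\ref{lem-parts}, the integral over $K\cap G_r$ is at most
\[
Cr(\varepsilon_r/r)^{\frac1{D-1}}+Cr\tau/\varepsilon_r=2C\tau^{1/D}r^{1-1/D}
\]
in absolute value. Sum over dyadic $r\le C$.
\end{proof}

In both lemmas, the constant can be chosen uniformly on any compact set of polynomials that contains no power.

\section{Control of a Jacobian minor by the moment parameters}\label{sect-algebra}

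\subsection{A compact family of polynomial spaces}

We call a linear subspace $W\subset\PP_l(\R^n)$ \emph{rich} if, for every affine map $T\colon\R^{k-1}\to\R^n$, there is a nonzero $g\in W$ with $g\circ T\equiv0$.

\begin{lemma}\label{lem-rich}
If $W$ is rich, then $n\ge k$, and there are $g_1,\ldots,g_k\in W$ with $\|g_j\|\le1$ such that some $k\times k$ minor of the Jacobian matrix of $(g_1,\ldots,g_k)$ has norm at least $c(n,k,l)>0$.
\end{lemma}

\begin{proof}
Let $\Phi\colon\R^n\to\R^{\dim W}$ be the mapping whose components form a basis of $W$. Let $r$ be the maximal rank of $J_\Phi$, attained at a point $x_0$. We claim that $r\ge k$.

Choose an $r$-dimensional affine subspace $E\ni x_0$ along which $J_\Phi(x_0)$ is injective. The rank is constant near $x_0$. By the constant rank theorem, $\Phi(U)\subset\Phi(E)$ for some neighborhood $U$ of $x_0$. Every element of $W$ is a linear function of $\Phi$. Hence an element of $W$ that vanishes on $E$ vanishes on $U$, and so is zero. If $r<k$, then $E$ is the image of an affine map defined on $\R^{k-1}$, which contradicts richness. This proves the claim.

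Let $\Psi(W)$ be the maximum of the norms of the $k\times k$ minors over all $g_1,\ldots,g_k\in W$ with $\|g_j\|\le1$. We have shown that $\Psi(W)>0$ for every rich $W$. The function $\Psi$ is continuous on each Grassmannian of $\PP_l(\R^n)$. Moreover, the rich subspaces form a closed subset of it. Indeed, let $W_i\to W$ with $W_i$ rich, and fix $T$. Choose $g^{(i)}\in W_i$ with $\|g^{(i)}\|=1$ and $g^{(i)}\circ T\equiv0$. Any limit point of this sequence is a nonzero element of $W$ with the same property. Therefore $\Psi$ has a positive minimum over all rich subspaces.
\end{proof}

\subsection{Change of variables in the target}

Perron's theorem \cite[Theorem 1.1]{Ploski05} implies that any $k$ polynomials of degree at most $d$ in $k-1$ variables satisfy a nontrivial relation of degree at most $m=d^{k-1}$. If one of them is constant, there is a linear relation. Passing to the real or the imaginary part, we may take the relation to be real.

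\begin{lemma}\label{lem-key}
Let $\mu$ be isotropic and let $\nu$ be nondegenerate. Then $n\ge k$ and, after a permutation of the coordinates of $\R^n$, the polynomials in \eqref{eq-notation} satisfy
\[
\frac1{\|J\|}\le C\JJ(\nu),\qquad \frac{\|v\|}{\|J\|}\le C\MM(\nu,h)\quad\forall h\in\R^k.
\]
\end{lemma}

\begin{proof}
Let $W:=\{Q\circ f\colon Q\in\PP_m(\R^k)\}\subset\PP_{md}(\R^n)$. For an affine map $T\colon\R^{k-1}\to\R^n$, Perron's theorem gives a nonzero $Q\in\PP_m(\R^k)$ with $Q\circ f\circ T\equiv0$. By nondegeneracy, $Q\circ f\ne0$. So $W$ is rich.

Recall that $\|Q\|_{L^2(\nu)}=\|Q\circ f\|_{L^2(\mu)}$ is comparable to $\|Q\circ f\|$. By Lemma~\ref{lem-rich}, after a permutation of the coordinates there is a mapping $Q=(Q_1,\ldots,Q_k)$ with $Q_j\in\BB_\nu$ such that $g:=Q\circ f$ satisfies
\[
\|g\|\le C,\qquad\|\det J_g'\|\ge c.
\]
The chain rule gives $J_g'=J_Q(f)J_f'$. Hence
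\[
c\le\|(\det J_Q)(f)\,J\|\le C\|\det J_Q\|_{L^2(\nu)}\|J\|\le C\JJ(\nu)\|J\|.
\]
It also gives $(J_f')^{-1}h=(J_g')^{-1}J_Q(f)h$ wherever $\det J_g'\ne0$. Clearing denominators, we obtain the polynomial identity
\[
(\det J_g')\,v=J\cdot\adj(J_g')\,(\partial_hQ)(f).
\]
The left-hand side has norm at least $c\|v\|$. The right-hand side has norm at most $C\|J\|\MM(\nu,h)$.
\end{proof}

\section{Proof of the main theorems}\label{sect-main}

\subsection{Reduction of the dimension}

We use the following case of the localization theorem of Fradelizi and Gu\'edon.

\begin{theorem}[\cite{FG06}; see also {\cite[Theorem 4.2]{KZ}}]\label{th-FG}
Let $u_0,u_1,\ldots,u_p$ be continuous functions on a compact convex set $K\subset\R^n$. Consider the log-concave probability measures on $K$ for which $u_1,\ldots,u_p$ have nonnegative integrals. If there are such measures, then the integral of $u_0$ is maximized among them by a measure whose support has an affine hull of dimension at most $p$.
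\end{theorem}

\begin{lemma}\label{lem-reduction}
Let $\psi$ be a bounded continuous function on $\R^k$. Let $\Phi(\nu)$ be a continuous function of the moments of $\nu$ of order at most $2km$, defined on an open set of moment vectors that excludes point masses. Suppose that
\[
\int\psi\,d\nu\le\Phi(\nu)
\]
whenever $\Phi(\nu)$ is defined, $\mu$ is isotropic, and $n\le p:=2\dim\PP_{2km}(\R^k)$. Then this inequality holds for all $n$ and $\mu$ whenever $\Phi(\nu)$ is defined.
\end{lemma}

\begin{proof}
Conditioning $\mu$ on $B_R$ and letting $R\to\infty$, we may assume that $\mu$ has compact support. Apply Theorem~\ref{th-FG} with $u_0=\psi(f)$ and the constraints $\pm(f^\alpha-\int f^\alpha\,d\mu)$, $|\alpha|\le2km$. We obtain a log-concave measure $\mu'$ on an affine subspace of dimension at most $p$. Its image $\nu'$ satisfies $\Phi(\nu')=\Phi(\nu)$ and $\int\psi\,d\nu'\ge\int\psi\,d\nu$. An affine change of variables on the affine hull of the support makes $\mu'$ isotropic and does not increase the degree of $f$.
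\end{proof}

The dimension $p$ depends only on $k$ and $d$. Hence so do all the constants in the rest of this section.

\subsection{The two-sided estimates}

\begin{proof}[Proof of Theorem~\ref{th-lorentz}]
Write $\JJ:=\JJ(\nu)$. Lemmas~\ref{lem-dimensional}, \ref{lem-key}, and \ref{lem-reduction} give
\[
\int\psi\,d\nu\le C\bigl(\JJ\|\psi\|_{L^1(\R^k)}\bigr)^{\frac1{D+1}}
\]
for every continuous compactly supported $\psi\colon\R^k\to[0,1]$. The set estimate follows for compact sets by approximating their indicators from above. It extends to Borel sets by inner regularity.

For the converse, choose $Q=(Q_1,\ldots,Q_k)$ attaining the maximum in the definition of $\JJ$. Let $l:=kmd$, so that $(\det J_Q)(f)\in\PP_l(\R^n)$. For $\delta\in(0,\frac12]$, put
\[
A_\delta:=\bigl\{y\colon\max_j|Q_j(y)|\le\sqrt{2k/\delta},\ \ |\det J_Q(y)|\ge c\delta^l\JJ\bigr\}.
\]
If $c$ is small enough, Chebyshev's inequality and \eqref{eq-CW} show that $\nu(A_\delta)\ge1-\delta$. By \eqref{eq-bezout},
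\[
c\delta^l\JJ\lambda_k(A_\delta)\le\int_{A_\delta}|\det J_Q|\,dy\le m^k\bigl(2\sqrt{2k/\delta}\bigr)^k.
\]
Thus
\begin{equation}\label{eq-Adelta}
\nu(A_\delta)\ge1-\delta,\qquad\lambda_k(A_\delta)\le C\delta^{-l-k/2}/\JJ.
\end{equation}
It remains to take $\delta=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-entropy}]
Let $s>1$. The set $A=\{\varrho>s\JJ\}$ has $\lambda_k(A)\le(s\JJ)^{-1}$, so $\nu(A)\le Cs^{-1/(D+1)}$. By \eqref{eq-Adelta},
\[
\nu(\varrho<\JJ/s)\le\delta+C\delta^{-l-k/2}s^{-1}.
\]
A suitable choice of $\delta$ bounds this by $Cs^{-c}$. Hence $|\log(\varrho/\JJ)|$ has uniformly exponential tails with respect to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-besov}]
Lemmas~\ref{lem-dimensional}, \ref{lem-key}, and \ref{lem-reduction}, applied to $\varphi_h$, give
\[
\omega(\nu,h)\le C\MM(\nu,h)^{\frac1{D+1}}.
\]
Since $\MM(\nu,th)=t\MM(\nu,h)$ for $t>0$, this is the upper bound. By the same homogeneity, the lower bound follows from the next claim: if $\MM:=\MM(\nu,h)$ exceeds a constant depending on $k$ and $d$, then $\omega(\nu,th)\ge1$ for some $t\in(0,1]$.

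Choose $Q\in\BB_\nu$ with $\|\partial_hQ\|_{L^2(\nu)}=\MM$. By \eqref{eq-CW}, $|\partial_hQ(y)|\ge c\MM$ on a set of $\nu$-measure at least $\frac78$. For such $y$, the polynomial $t\mapsto Q(y+th)$ has derivative at least $c\MM$ in absolute value at $t=0$. So its norm in $L^2[0,1]$ is at least $c'\MM$. Applying \eqref{eq-CW} on $[0,1]$, we get
\[
\lambda_1\bigl(t\in[0,1]\colon|Q(y+th)|\le3\bigr)\le C\MM^{-1/m}\le\tfrac18
\]
for large $\MM$. By Fubini's theorem, $\nu(y\colon|Q(y+th)|\le3)\le\frac14$ for some $t\in(0,1]$. On the other hand, $\nu(|Q|\le3)\ge\frac89$. Hence $\omega(\nu,th)\ge2(\frac89-\frac14)>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-eta}]
Let $\hat\nu$ be the law of $\hat f$. By \eqref{eq-covariance} and Theorems~\ref{th-lorentz} and~\ref{th-besov}, it suffices to prove that
\begin{equation}\label{eq-eta}
\JJ(\hat\nu)\le C\eta^{-1/2},\qquad\MM(\hat\nu,h)\le C|h|\eta^{-1/2}.
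\end{equation}
By \eqref{eq-CW}, the moments of $\hat\nu$ of order at most $2km$ are bounded by $C$. So the eigenvalues $\sigma_1^2,\ldots,\sigma_M^2$ of $\Sigma^d_\mu(f)$ are at most $C$. Therefore every product of the $\sigma_i$ over distinct indices is at least $c\sqrt\eta$.

Let $q_1,\ldots,q_M$ be the polynomials without constant term whose coefficient vectors form a corresponding orthonormal eigenbasis. Up to an additive constant, every $Q\in\BB_{\hat\nu}$ equals $\sum_ic_i\sigma_i^{-1}q_i$ with $\sum_ic_i^2\le1$. This gives the bound for $\MM$. For $\JJ$, expand $\det J_Q$ by multilinearity. The terms with a repeated index vanish. Each remaining term has $L^2(\hat\nu)$-norm at most $C(\sigma_{i_1}\cdots\sigma_{i_k})^{-1}\le C\eta^{-1/2}$.
\end{proof}

\subsection{The small-ball estimate}

\begin{proof}[Proof of Theorem~\ref{th-ball}]
Projecting onto the two leading eigenvectors of the covariance matrix, we may assume that $k=2$. We apply Lemma~\ref{lem-reduction} to a continuous function lying between the indicators of the balls of radii $t$ and $2t$ about $y$. Since $\chi_d(Ct)\le C\chi_d(t)$ for $C\ge1$, we may assume that $\mu$ is isotropic and $n\le p$. Then
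\[
\|\langle\xi,f\rangle\|_*\ge c\kappa|\xi|\qquad\forall\xi\in\R^2.
\]
The same inequality holds for $f(R\,\cdot)-y$ with $R\ge1$. Hence there is a linear map $T$ of norm at most $(c\kappa)^{-1}$ such that the nonconstant coefficient vectors of the two components of $P:=T(f(R\,\cdot)-y)$ are orthonormal. Put $\varepsilon:=t/(c\kappa)$. By Lemma~\ref{lem-layers}, it is enough to show that
\[
\lambda_n\bigl(B_1\cap\{|P|\le\varepsilon\}\bigr)\le C\chi_d(\varepsilon).
\]
We may assume that $\varepsilon\le1$ and that this set is nonempty. Then the constant term of $P$ is bounded. So $P$ belongs to a fixed compact set of mappings with linearly independent components, and no such mapping is a power. By Lemma~\ref{lem-tube} with $l=d$, the measure is at most
\[
C\sum_{r\le C\text{ dyadic}}r\min\bigl\{1,(\varepsilon/r)^{\frac1{d-1}}\bigr\}\le C\chi_d(\varepsilon).\qedhere
\]
\end{proof}

\section{Optimal regularity of planar mappings}\label{sect-planar}

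Here $k=2$ and $D=2d-2$. In view of Lemma~\ref{lem-nonpower}, the difficulty lies in Jacobians that are close to $s^D$. We show that such a mapping almost collapses the line $s=0$ to a point, and that this gains one order in the exponent.

\subsection{Mappings whose Jacobian is close to a power}

We call $p\in\PP_d(\R^2;\R^2)$, in the variables $(s,u)$, \emph{normalized} if $p(0)=0$ and the vector coefficients of $s^d$ and $s^{d-1}u$ are $e_1$ and $e_2$. We then write
\[
p=\bigl(s^d+q_1,\ s^{d-1}u+q_2+r(s)\bigr),\qquad r(s):=p_2(s,0),\qquad q:=(q_1,q_2).
\]
Note that $r(0)=0$ and $\deg r\le d-1$.

\begin{lemma}\label{lem-classification}
If $p$ is normalized and $\det J_p=d\,s^D$, then $q=0$.
\end{lemma}

\begin{proof}
To each monomial $s^iu^j$ of $p_1$ with $j\ge1$, assign the number $\frac{d-i}j$. To each monomial $s^iu^j$ of $p_2$ with $j\ge2$, assign $\frac{d-1-i}{j-1}$. All these numbers are at least $1$. Suppose that such monomials exist, and let $\theta$ be the least of the numbers.

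Give $s$ and $u$ the weights $1$ and $\theta$. For $s>0$, the parts of highest weight of $p_1$ and $p_2$ are
\[
s^dF(z)\quad\text{and}\quad s^{d-1+\theta}G(z),\qquad z:=us^{-\theta},
\]
where $F$ and $G$ are polynomials with $F(0)=1$, $G(0)=0$, and $G'(0)=1$. Their degrees $\alpha$ and $\beta$ satisfy $\beta\ge1$, $\alpha+\beta\ge2$, and $\theta\alpha\le d$. Comparing the terms of weight $D$ in $\det J_p=d\,s^D$, we get
\[
d\,FG'-(d-1+\theta)F'G=d.
\]
The coefficient of $z^{\alpha+\beta-1}$ must vanish, so $d\beta=(d-1+\theta)\alpha$. Hence $\alpha\ge1$ and
\[
0\le d(\beta-\alpha)=(\theta-1)\alpha<d.
\]
As $\beta-\alpha$ is an integer, $\alpha=\beta$ and $\theta=1$. Thus $FG'-F'G=1$. Subtracting a multiple of $F$ from $G$ does not change this Wronskian and lowers the degree of $G$ to some $\beta'<\alpha$. The Wronskian then has degree $\alpha+\beta'-1$, so $\alpha=1$. But this means that $p_1$ contains the monomial $s^{d-1}u$, contrary to the normalization.

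Therefore $p_1=p_1(s)$ and $p_2=b(s)u+r(s)$, where $b$ is monic of degree $d-1$. The equation $p_1'b=d\,s^{2d-2}$ now gives $p_1=s^d$ and $b=s^{d-1}$.
\end{proof}

\begin{lemma}\label{lem-stability}
Let $g\in\PP_d(\R^2;\R^2)$ satisfy $\|g\|_*\le1$ and
\[
\det J_g=\gamma\Bigl(s^D+\sum_{j=1}^Dc_j(u)s^{D-j}\Bigr),\qquad\gamma\ne0,\qquad\|c_j\|\le\delta^j.
\]
Then $\|\partial_ug(0,\cdot)\|\le C\delta/|\gamma|$.
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. Note that $\deg c_j\le j$. Let $T$ be the matrix whose columns are the coefficients of $s^d$ and $s^{d-1}u$ in $g$. Then $\gamma=d\det T$. The mapping $p:=T^{-1}(g-g(0))$ is normalized, and $L:=\|p\|$ satisfies $1\le L\le C/|\gamma|$.

By Lemma~\ref{lem-classification} and compactness, there is $\varepsilon_0=\varepsilon_0(d)\in(0,1)$ such that, for every normalized mapping,
\begin{equation}\label{eq-bootstrap}
\|q\|\le1,\quad\|r\|\le1,\quad\|\det J_p-d\,s^D\|\le d\varepsilon_0
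\quad\Longrightarrow\quad\|q\|\le\tfrac12.
\end{equation}
We apply this to the normalized mappings
\[
p^{S,U}(s,u):=\bigl(S^{-d}p_1(Ss,Uu),\ S^{1-d}U^{-1}p_2(Ss,Uu)\bigr),
\]
where $(S,U)$ runs over the set
\[
\mathcal R:=\bigl\{(S,U)\colon S>0,\ \ L\max\{1,S^{2-d}\}\le U\le\varepsilon_0S/\delta\bigr\}.
\]
This set is convex in logarithmic coordinates, and hence connected.

On $\mathcal R$, the lower bound on $U$ gives $\|r^{S,U}\|\le1$. The Jacobian determinant of $p^{S,U}$ is $S^{-D}(\det J_p)(Ss,Uu)$. For $j\ge1$, its coefficient of $s^{D-j}u^i$ is at most
\[
d\,\delta^jS^{-j}U^i\le d(\delta U/S)^j\le d\varepsilon_0
\]
in absolute value, because $i\le j$ and $U\ge1$. So, by \eqref{eq-bootstrap}, the continuous function $\|q^{S,U}\|$ takes no value in $(\frac12,1]$ on $\mathcal R$.

Take $U=\varepsilon S$ with $\varepsilon:=\min\{1/L,\varepsilon_0/\delta\}$, and let $S\to\infty$. These points eventually lie in $\mathcal R$. The coefficients of $q^{S,U}$ of total degree less than $d$ tend to zero. The monomials of degree $d$ in $q$ are divisible by $u^2$, so their coefficients in $q^{S,U}$ are at most $L\varepsilon\le1$. By connectedness, $\|q^{S,U}\|\le\frac12$ everywhere on $\mathcal R$.

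If $L\delta>\varepsilon_0$, then $\delta/|\gamma|\ge c$ and there is nothing to prove. Otherwise, $\mathcal R$ contains the point given by
\[
S^{d-1}=L\delta/\varepsilon_0\le1,\qquad U=\varepsilon_0S/\delta=LS^{2-d}\ge1.
\]
At this point, the bound on $q^{S,U}$ shows that, for $j\ge1$, the coefficients of $u^j$ in $p_1$ and $p_2$ are at most $S^dU^{-j}$ and $S^{d-1}U^{1-j}$, respectively. Both numbers are at most $L\delta/\varepsilon_0$. Since $g=Tp+g(0)$ and $T$ is bounded, the lemma follows.
\end{proof}

\subsection{The estimate in a fixed dimension}

\begin{lemma}\label{lem-planar}
Let $n\ge2$ and $f\in\PP_d(\R^n;\R^2)$. Suppose that the largest norm $\Omega$ of a $2\times2$ minor of $J_f$ is positive. Then, for every convex set $K\subset B_1$,
\[
\Bigl|\int_K\varphi_h(f)\,dx\Bigr|\le C\biggl(\frac{\|f\|_*^3\,|h|}{\Omega^2}\biggr)^{1/D}.
\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $\|f\|_*=1$. Then $\Omega\le C$.

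\textbf{Step 1.} The form $\Omega^{-1}df_1\wedge df_2$ lies in the compact set of closed $2$-forms of norm one with coefficients in $\PP_D(\R^n)$. It suffices to prove the estimate when it lies in a small neighborhood of a given form $\alpha$ from this set. Let $\alpha'$ be the part of $\alpha$ whose coefficients are homogeneous of degree $D$.

Suppose that $\alpha'=0$. Then some coefficient of $\alpha$ is a nonzero polynomial of degree less than $D$, and hence is not a power. After a permutation of the coordinates, Lemma~\ref{lem-nonpower} applies with $\gamma=\Omega$ and $\tau=C|h|/\Omega$. This proves the estimate.

Suppose now that $\alpha'\ne0$. Since $\alpha'$ is closed, Cartan's formula for the radial vector field gives $(D+2)\alpha'=d(\iota_x\alpha')$. So $\iota_x\alpha'\ne0$. That is, there are orthonormal vectors $b_1,b_2$ such that the form $\alpha'$ at the point $b_1$ does not vanish on $(b_1,b_2)$. Take these vectors as the first two coordinate directions. Then, in a neighborhood of $\alpha$, the coefficient $\gamma$ of $x_1^D$ in $J$ satisfies $|\gamma|\ge c\Omega$. In particular, $J/\gamma$ has bounded coefficients.

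\textbf{Step 2.} Fix $x_3,\ldots,x_n$ in the unit ball. The coefficient of $x_1^{D-1}$ in $J$ has the form $\gamma D\ell(x_2)$, where $\ell$ is affine with bounded coefficients. Introduce the area-preserving coordinates $s=x_1+\ell(x_2)$, $u=x_2$. The restriction of $f$ becomes a mapping $g(s,u)$ with $\|g\|_*\le C$ and
\[
\det J_g=\gamma\Bigl(s^D+\sum_{j=2}^Dc_j(u)s^{D-j}\Bigr),\qquad\delta:=\max_j\|c_j\|^{1/j}\le C.
\]
The section of $K$ becomes a convex subset of $\{|s|\le C,\ |u|\le1\}$. By Fubini's theorem, it is enough to bound the integral of $\varphi_h(g)$ over this section by $CH^{1/D}$, where $H:=|h|/\gamma^2$. By Lemma~\ref{lem-stability}, on the section we have
\begin{equation}\label{eq-collapse}
|\partial_ug(s,u)|\le C(|s|+\delta)/|\gamma|.
\end{equation}

\textbf{Step 3.} Choose $C_0\ge1$, depending only on $d$, such that $|\det J_g|\ge\frac12|\gamma||s|^D$ whenever $|s|\ge C_0\delta$ and $|u|\le1$. Cut the section by the central strip $|s|\le S$ with $S=C_0\delta$, and by the outer strips $S<|s|\le2S$ with $S=2^iC_0\delta$, $i\ge0$. If $\delta=0$, use only outer strips, with all dyadic $S$.

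In each strip, substitute $s=S\sigma$. This multiplies the integral by $S$. The mapping $(\sigma,u)\mapsto g(S\sigma,u)$ has Jacobian determinant $\gamma S^{D+1}P$, where
\[
P:=\sigma^D+\sum_{j=2}^DS^{-j}c_j(u)\sigma^{D-j}.
\]
By \eqref{eq-collapse}, both of its partial derivatives are at most $CS/|\gamma|$ on the section. So its vector field $v$ from \eqref{eq-notation} satisfies
\[
|v|\le CS|h|/|\gamma|=CHS^{-D}\cdot|\gamma|S^{D+1}.
\]

On an outer strip, $|P|\ge\frac12$. By Lemma~\ref{lem-parts} and the trivial bound, the strip contributes at most $CS\min\{1,HS^{-D}\}$. Since $D\ge2$, these numbers sum to at most $CH^{1/D}$.

On the central strip, $\max_j\|S^{-j}c_j\|^{1/j}=1/C_0$, so $P$ lies in a fixed compact set that does not contain $\sigma^D$. This set contains no power, because the only power that is monic of degree $D$ in $\sigma$ and has no $\sigma^{D-1}$ term is $\sigma^D$. By Lemma~\ref{lem-nonpower}, the central strip contributes at most $CS(HS^{-D})^{1/D}=CH^{1/D}$.
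\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-planar}]
Let $V:=\Var_\mu(f_1)+\Var_\mu(f_2)$. We first show that
\begin{equation}\label{eq-planar}
\omega(\nu,h)\le C(d)\bigl(V^{3/2}\JJ(\nu)^2|h|\bigr)^{1/D}.
\end{equation}
By Lemma~\ref{lem-reduction}, we may assume that $\mu$ is isotropic and that $n$ is bounded in terms of $d$. Then $\|f\|_*\le CV^{1/2}$, and Lemma~\ref{lem-key} gives $n\ge2$ and $1/\Omega\le C\JJ(\nu)$. Replacing $f$ by $f(R\,\cdot)$ with $R\ge1$ does not decrease $\Omega$ and multiplies $\|f\|_*$ by at most $R^d$. So \eqref{eq-planar} follows from Lemmas~\ref{lem-planar} and~\ref{lem-layers}.

Finally, apply \eqref{eq-planar} to $\hat f$. In this case $V=2$, and $\JJ(\hat\nu)^2\le C/\eta$ by \eqref{eq-eta}. A shift of $f$ by $h$ corresponds to a shift of $\hat f$ by a vector of length at most $|h|/\sqrt a$. This completes the proof.
\end{proof}

\end{document}
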